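\documentclass{amsart}
\usepackage{amssymb,amsbsy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\field}{\boldsymbol{k}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}
\title{A closed form of the non-associative Baker-Campbell-Hausdorff formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Baker-Campbell-Hausdorff formula, Shestakov-Umirbaev operations, Sabinin algebras, Dynkin operator, Banach algebras}
\subjclass[2020]{17A50, 20N05}

\begin{abstract}
We give a closed formula, valid in all degrees, for the Baker-Campbell-Hausdorff series of two non-associative variables in terms of the Shestakov-Umirbaev operations. It is a sum, with explicit coefficients, over a linearly independent family of trees. We also extend the Dynkin-Specht-Wever Lemma from left-normed to arbitrary monomials and obtain a Dynkin form of the series, which reduces to Dynkin's formula in the associative case. Finally, we factor the coefficient of each monomial and determine the exact domain on which the series converges in all non-associative Banach algebras.
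\end{abstract}
\maketitle

\section{Introduction}

For associative variables $x$ and $y$, every term of $\log(\exp(x)\exp(y))$ can be written down without computing the preceding ones. Indeed, if $\gamma$ turns a word into the corresponding left-normed commutator, then, by a theorem of Dynkin \cite{Dy47},
\begin{equation}\label{eq:Dynkin}
\log(\exp(x)\exp(y))=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\sum_{r_i+s_i\geq1}
\frac{\gamma(x^{r_1}y^{s_1}\cdots x^{r_n}y^{s_n})}{\sum_i(r_i+s_i)\,\prod_i r_i!s_i!}.
\end{equation}

Without associativity, the role of the commutator passes to the operations $\langle\,;\,,\rangle$ and $\Phi$ of Shestakov and Umirbaev \cite{ShUm02}. Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS17} raised the problem of finding the counterpart of (\ref{eq:Dynkin}) for the series $\BCH_l$ defined by
\[
\exp_l(\BCH_l(x,y))=\exp_l(x)\exp_l(y),\qquad \exp_l(x):=\sum_{n\geq0}\frac{1}{n!}\underbrace{((xx)\cdots)x}_{n}.
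\]
They found a recursion of Magnus type and computed the series through degree 4 \cite[Theorem 3.11]{MPS17}. A closed form remained open: as they explain in \cite[Section 5]{MPS17}, their Dynkin-Specht-Wever Lemma applies to left-normed monomials, while $\BCH_l$ involves monomials of other shapes.

In this paper we solve this problem in all degrees. Our main result (Theorem~\ref{thm:main}) is the formula
\begin{equation}\label{eq:main}
\BCH_l(x,y)=\sum_{T\text{ regular}}\mu(T)\Big(\sum_{F}(-1)^{|F|}\,\omega(T^F)\Big)\{T\}.
\end{equation}
Here $T$ is a tree subject to an ordering condition, $\{T\}$ is the corresponding composition of symmetrized Shestakov-Umirbaev operations, and $\mu(T)$ is a product of multinomial coefficients. The inner sum runs over the sets $F$ of vertices of $T$, the tree $T^F$ is obtained by exchanging two branches at each vertex in $F$, and $\omega$ is an explicit product with one factor for each leaf. The elements $\{T\}$ in (\ref{eq:main}) are linearly independent, so the coefficients are uniquely determined and no further cancellation occurs among the summands. If redundant summands are allowed, each coefficient is a single product (Proposition~\ref{prop:product}).

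We then remove the obstacle pointed out in \cite{MPS17}. Theorem~\ref{thm:Dynkin} expresses the value of the Dynkin operator on an arbitrary non-associative monomial through the Shestakov-Umirbaev operations. It gives a literal extension of (\ref{eq:Dynkin}), and it applies to any base for logarithms and any number of factors. Lastly, Theorem~\ref{thm:conv} is a necessary and sufficient condition on $\xi$ and $\eta$ for $\BCH_l(a,b)$ to converge in every non-associative Banach algebra whenever $\|a\|\leq\xi$ and $\|b\|\leq\eta$. It implies convergence for $\|a\|+\|b\|\leq0.72$, so the classical condition $\|a\|+\|b\|<\log2$ does not need associativity, whereas the series may diverge for $\|a\|=\|b\|=0.4$.

The part of $\BCH_l$ linear in $y$ is known from \cite{We16,MPS17}, and we use it. Gerritzen and Holtkamp \cite{GeHo03} studied the series for another base, and Gavrilov \cite{Ga07} studied its geometric relative, the double exponential of a connection. A closed formula for commutative automorphic loops was given in \cite{GrPI}. Solving a Magnus recursion by trees is an idea of Iserles and N{\o}rsett \cite{IsNo99}; for expansions in a basis of the free Lie algebra see \cite{BaSc17}. Our ordering condition is modelled on Hall's basic commutators. Bases of free Sabinin algebras were constructed by Chibrikov \cite{Ch11}, but we shall not need them.

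\subsection{Notation.}
The field $\field$ has characteristic zero. We write $H=\field\{X\}$ for the free unital non-associative algebra on $X$, $H_+$ for the span of its monomials of positive degree, and $\field\{\{X\}\}$ for its completion. Products without parentheses are left-normed: $abc=(ab)c$ and $a^n=a^{n-1}a$. For a sequence $a_1,\dots,a_n$ and $I\subseteq[n]:=\{1,\dots,n\}$, the product of the $a_i$ with $i\in I$, in their original order, is $a_I$. The degree of $w$ is $|w|$, and $|w|_x$, $|w|_y$ are its degrees in $x$ and $y$. The numbers $b_k=B_k/k!$ are defined by $t/(e^t-1)=\sum b_kt^k$. Concatenation of tuples is denoted by $\Vert$.

\section{Fundamentals}

\subsection{The Shestakov-Umirbaev operations.}
Let $\Delta\colon H\to H\otimes H$, $\Delta(u)=\sum u\1\otimes u\2$, be the algebra homomorphism for which the generators are primitive, let $\epsilon$ be the counit, and let $\pp$ be the space of primitive elements. For $a_i\in\pp$ we have $\Delta(a_1\cdots a_n)=\sum_I a_I\otimes a_{[n]\setminus I}$. The left division is determined by
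$\sum u\1\backslash(u\2v)=\epsilon(u)v=\sum u\1(u\2\backslash v)$.

For $u,v\in H$ and $b,c\in\pp$ set
\begin{align*}
p(u;v;c)&:=\sum(u\1v\1)\backslash\big((u\2v\2)c-u\2(v\2c)\big),\\
\langle u;b,c\rangle&:=p(u;c;b)-p(u;b;c)-\epsilon(u)[b,c].
\end{align*}
These elements are primitive \cite{ShUm02}, and $p(u;v;c)$ vanishes if $u=1$ or $v=1$. The definitions amount to
\begin{align}
u(vc)&=(uv)c-\sum(u\1v\1)\,p(u\2;v\2;c),\label{eq:p}\\
(ub)c-(uc)b&=-\sum u\1\langle u\2;b,c\rangle.\label{eq:bracket}
\end{align}
For primitive arguments, $\langle a_1,\dots,a_m;b,c\rangle$ means $\langle a_1\cdots a_m;b,c\rangle$; for $m=0$ this is $\langle b,c\rangle=-[b,c]$. For $m\geq1$ and $n\geq2$, the operation $\Phi(a_1,\dots,a_m;c_1,\dots,c_n)$ is the average of $p(a_1\cdots a_m;c_1\cdots c_{n-1};c_n)$ over all permutations of the $a_i$ and of the $c_i$. In particular,
\[
\Phi_{m,n}:=\Phi(\underbrace{x,\dots,x}_m;\underbrace{y,\dots,y}_n)=p(x^m;y^{n-1};y).
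\]
We symmetrize the brackets in the same way:
\[
\{a_1,\dots,a_j;c\}:=\frac1{j!}\sum_{\sigma\in S_j}\langle a_{\sigma(1)},\dots,a_{\sigma(j-1)};a_{\sigma(j)},c\rangle\qquad(j\geq1).
\]
If $z^{(j)}$ stands for $j$ copies of $z$, then $\{z^{(j)};c\}=\langle z^{j-1};z,c\rangle$ and $\{z^{(j)};z\}=0$.

\subsection{The exponential and the logarithm.}
The map $\exp_l$ is a bijection between the primitive and the group-like series; in particular, $\BCH_l(x,y)$ is primitive \cite[Section 2.4]{MPS17}. Let $R_z$ be the right multiplication by $z$. If $g=\exp_l(z)$, then $g-1=\sum_kR_z^k(z)/(k+1)!$, and hence
\begin{equation}\label{eq:log}
z=\sum_{k\geq0}b_kR_z^k(g-1).
\end{equation}
Every monomial in $x$ is uniquely of the form $\theta=x\theta_1\cdots\theta_k$ with $k\geq0$. Thus (\ref{eq:log}) gives the formula of \cite{MP10} for the inverse of $\exp_l$:
\[
\log_l(1+x)=\sum_\theta\ell_\theta\,\theta,\qquad \ell_{x\theta_1\cdots\theta_k}=b_k\ell_{\theta_1}\cdots\ell_{\theta_k}.
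\]

\subsection{Two known results.}
For a tuple $J=(j_1,\dots,j_s)$ of positive integers put
\begin{gather*}
P_J(z;c):=\{z^{(j_1)};\{z^{(j_2)};\cdots\{z^{(j_s)};c\}\cdots\}\},\\
m_J:=\prod_{i=1}^s\frac1{(j_i-1)!\,(j_i+\dots+j_s+1)},\qquad
n_J:=\sum_{J=J_1\Vert\cdots\Vert J_l}(-1)^lm_{J_1}\cdots m_{J_l},
\end{gather*}
where the $J_i$ are non-empty. We allow $J=\emptyset$, with $P_\emptyset(z;c)=c$ and $n_\emptyset=1$. For instance, $n_{(j)}=-1/((j-1)!(j+1))$ and $n_{(1,1)}=n_{(1,2)}=1/12$.

\begin{proposition}[{\cite[Theorem 3.5]{MPS17}}]\label{prop:tau}
Let $z$ be a primitive series. The operator $\tau_z$ on primitive series defined by
$\frac{d}{ds}\big|_{s=0}\exp_l(z+sc)=\exp_l(z)\,\tau_z(c)$
is invertible, and $\tau_z^{-1}(c)=\sum_Jn_JP_J(z;c)$.
\end{proposition}

Let $d(w):=|w|w$ for monomials $w$. The \emph{Dynkin operator} is $\gamma(u):=\sum u\1\backslash d(u\2)$. It takes values in $\pp$, and $\gamma(f)=d(f)$ for $f\in\pp$.

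\begin{lemma}[{\cite[Lemma 3.1]{MPS17}}]\label{lem:DSW}
For $u\in H$ and $a\in\pp$ we have
\[
\gamma(ua)=\epsilon(u)d(a)+\sum\langle u\1;a,\gamma(u\2)\rangle.
\]
\end{lemma}

\section{A closed Baker-Campbell-Hausdorff formula}

\subsection{The Magnus equation.}
Write $Z:=\BCH_l(x,y)$. We call $x$, $y$ and the $\Phi_{m,n}$ \emph{atoms}, and set
\[
\alpha(x):=0,\quad\alpha(y):=1,\quad\alpha(\Phi_{m,n}):=-\frac1{m!(n-1)!},\qquad A:=\sum_{a\text{ atom}}\alpha(a)\,a.
\]
Let $N$ be the derivation with $N(w)=|w|_y\,w$ for monomials $w$. For each tuple $K$ define
$Z_K:=\sum_Jn_{K\Vert J}P_J(Z;A)$.
The following is a variant of \cite[Proposition 3.9]{MPS17}.

\begin{lemma}\label{lem:system}
The series $Z$ and $Z_K$ form the only family of primitive series such that
\begin{equation}\label{eq:system}
Z|_{y=0}=x,\qquad NZ=Z_\emptyset,\qquad Z_K=n_KA+\sum_{j\geq1}\{Z^{(j)};Z_{K\Vert(j)}\}.
\end{equation}
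\end{lemma}

\begin{proof}
The first and the third equations follow from the definitions. Let $g=\exp_l(x)\exp_l(y)$. By (\ref{eq:p}),
\[
Ng=\exp_l(x)\big(\exp_l(y)y\big)=g\big(y-p(\exp_l(x);\exp_l(y);y)\big)=gA.
\]
Since $N$ is a derivation, also $Ng=N\exp_l(Z)=g\,\tau_Z(NZ)$. Therefore $NZ=\tau_Z^{-1}(A)=Z_\emptyset$.

The third equation gives the components of degree $n$ of all the $Z_K$ in terms of components of lower degree. The first two then give the component of degree $n$ of $Z$. This proves the uniqueness.
\end{proof}

\subsection{Terms and their weights.}
A \emph{term} is an atom or a formal expression $T=(T_1,\dots,T_j;T_0)$, where $j\geq1$ and the $T_i$ are terms. So a term is a planar rooted tree whose leaves are labelled with atoms; by a \emph{vertex} we always mean an inner vertex. The degrees of a term are the sums of those of its leaves, and there are finitely many terms of each degree. A term has two values in $\pp$. An atom is its own value, and otherwise
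\[
\langle T\rangle:=\big\langle\langle T_1\rangle,\dots,\langle T_{j-1}\rangle;\langle T_j\rangle,\langle T_0\rangle\big\rangle,\qquad
\{T\}:=\big\{\{T_1\},\dots,\{T_j\};\{T_0\}\big\}.
\]

Given a leaf $a$ of $T$, let $T_a$ be the largest subterm of $T$ whose rightmost leaf is $a$. Then
\[
T_a=(U_1;(U_2;\cdots(U_s;a)\cdots)),
\]
where $s\geq0$ and the $U_i$ are non-empty lists of terms. Let $J_a$ be the tuple of the lengths of $U_1,\dots,U_s$.

\begin{definition}
The \emph{weight} $\omega(T)$ is zero if $J_a\neq\emptyset$ for some leaf $a$ labelled $x$. Otherwise,
\[
\omega(T):=\prod_{a}\frac{\alpha(a)\,n_{J_a}}{|T_a|_y},
\]
where $a$ runs over the leaves not labelled $x$.
\end{definition}

Thus a leaf labelled $x$ contributes a factor $1$ or $0$. Let $\omega_K(T)$ be the same product with the factor of the rightmost leaf $a$ replaced by $\alpha(a)n_{K\Vert J_a}$. Directly from these definitions,
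\begin{equation}\label{eq:weights}
\begin{gathered}
|T|_y\,\omega(T)=\omega_\emptyset(T),\qquad \omega_K(a)=\alpha(a)n_K\quad\text{for an atom }a,\\
\omega_K\big((T_1,\dots,T_j;T_0)\big)=\omega(T_1)\cdots\omega(T_j)\,\omega_{K\Vert(j)}(T_0).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:product}
With the sums taken over all terms,
\[
\BCH_l(x,y)=\sum_T\omega(T)\langle T\rangle=\sum_T\omega(T)\{T\}.
\]
\end{proposition}

\begin{proof}
The only term with $|T|_y=0$ and non-zero weight is $x$, of weight 1. By (\ref{eq:weights}) and multilinearity, the series $\sum\omega(T)\langle T\rangle$ and $\sum\omega_K(T)\langle T\rangle$ satisfy (\ref{eq:system}). The same holds with $\{T\}$ in place of $\langle T\rangle$.
\end{proof}

\subsection{Regular terms.}
The summands in Proposition~\ref{prop:product} are far from independent. To select an independent family, fix any total order on the set of terms.

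\begin{definition}
Atoms are \emph{regular}. The term $(T_1,\dots,T_j;T_0)$ is \emph{regular} if all the $T_i$ are regular and $T_1\leq\dots\leq T_j>T_0$.
\end{definition}

Let $\nu(T_1,\dots,T_j)$ be the number of distinct rearrangements of the list $T_1,\dots,T_j$. For a regular term $T$, let $\mu(T)$ be the product of these numbers over all the vertices of $T$. For a set $F$ of vertices of $T$, let $T^F$ be the term obtained by exchanging the last two arguments, $T_j$ and $T_0$, at each vertex in $F$.

We use the following notation in the next two proofs. If $M$ is a multiset of $j+1$ regular terms and $R\in M$, then $M_R$ is $M$ with one copy of $R$ removed. The regular terms $(T_1,\dots,T_j;T_0)$ correspond bijectively to the pairs $(M,R)$ with $R\neq\max M$, by means of $T_0=R$ and $M_R=\{T_1,\dots,T_j\}$. Under this bijection $T_j=\max M$.

\begin{lemma}\label{lem:vertex}
Let $z=\sum z_R\{R\}$ and $h=\sum h_R\{R\}$, where $R$ runs over the regular terms and $z_R,h_R\in\field$. Then
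\[
\{z^{(j)};h\}=\sum\nu(T_1,\dots,T_j)\,z_{T_1}\cdots z_{T_{j-1}}\big(z_{T_j}h_{T_0}-z_{T_0}h_{T_j}\big)\{T\},
\]
where the sum is over the regular terms $T=(T_1,\dots,T_j;T_0)$.
\end{lemma}

\begin{proof}
Let $z^{M_R}$ be the product of the $z_S$ for $S\in M_R$, and put $Q_{M,R}:=\nu(M_R)\{(M_R;R)\}$. By multilinearity and symmetry,
\[
\{z^{(j)};h\}=\sum_M\sum_Rz^{M_R}h_R\,Q_{M,R},
\]
where $R$ runs over the distinct elements of $M$. Take $h=z$ with indeterminate coefficients. Since $\{z^{(j)};z\}=0$, we get $\sum_RQ_{M,R}=0$ for each $M$. Use this relation to eliminate $Q_{M,S}$ for $S=\max M$. The inner sum becomes $\sum_{R\neq S}(z^{M_R}h_R-z^{M_S}h_S)Q_{M,R}$, as claimed.
\end{proof}

\begin{lemma}\label{lem:independent}
The elements $\{T\}$, for $T$ regular, are linearly independent.
\end{lemma}

\begin{proof}
Since $H$ is free, the multiplication $H_+\otimes H_+\to H_+H_+$ is bijective; let $\delta$ be its inverse. For $z,c\in\pp$, formula (\ref{eq:bracket}) with $u=z^{j-1}$ reads
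\begin{equation}\label{eq:expand}
\{z^{(j)};c\}=(z^{j-1}c)z-z^jc-\sum_{i=1}^{j-1}\binom{j-1}{i}z^i\,\{z^{(j-i)};c\}.
\end{equation}
By polarization, $\{T\}\in H_+\pp$ whenever $T$ is not an atom. No atom belongs to $H_+\pp$. This is clear for $x$ and $y$. By (\ref{eq:p}) we have $\Phi_{m,n}\equiv-x^my^n$ modulo $H_+\pp$, and $\delta(x^my^n)=x^m\otimes y^n$ is not in $H_+\otimes\pp$ because $n\geq2$.

Suppose that there is a non-trivial relation $\sum\kappa_T\{T\}=0$, homogeneous in $x$ and in $y$, and choose one of minimal degree. Distinct atoms have distinct bidegrees, so by the previous paragraph no atom occurs in it. Let $j$ be the largest integer such that some $(T_1,\dots,T_j;T_0)$ occurs.

Let $D_j$ be $1/j!$ times the iterated comultiplication $H\to H^{\otimes j}$, followed by the projection onto $H_+^{\otimes j}$. It annihilates left-normed products of fewer than $j$ primitive elements, and it sends $a_1\cdots a_j$ to the symmetrized tensor $a_1\odot\cdots\odot a_j$. By (\ref{eq:expand}), the map $(D_j\otimes\mathrm{Id})\delta$ annihilates $\{z^{(i)};c\}$ for $i<j$, and it sends $\{z^{(j)};c\}$ to
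\[
(z^{\odot(j-1)}\odot c)\otimes z-z^{\odot j}\otimes c.
\]
Put $e_{M,R}:=\big(\bigodot_{S\in M_R}\{S\}\big)\otimes\{R\}$, and let $e_M$ be the sum of the $e_{M,R}$ over $R\in M$, counted with multiplicity. Polarizing, we see that the image of $\{T\}$, for the regular term corresponding to $(M,R)$, is $\frac1j\big(e_M-(j+1)e_{M,R}\big)$.

By the minimality of the degree, the tensors $e_{M,R}$ involved are linearly independent. Hence, for each $M$,
\[
\sum_{R\neq\max M}\kappa_{M,R}\big(e_M-(j+1)e_{M,R}\big)=0.
\]
The coefficient of $e_{M,\max M}$ shows that $\sum_R\kappa_{M,R}=0$, and then every $\kappa_{M,R}$ vanishes. This contradicts the choice of $j$.
\end{proof}

\begin{theorem}[Closed Baker-Campbell-Hausdorff formula]\label{thm:main}
In $\field\{\{x,y\}\}$ we have
\[
\BCH_l(x,y)=\sum_{T\text{ regular}}\bar\omega(T)\{T\},\qquad
\bar\omega(T):=\mu(T)\sum_F(-1)^{|F|}\,\omega(T^F),
\]
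where $F$ runs over all sets of vertices of $T$. This is the only expansion of $\BCH_l(x,y)$ in the elements $\{T\}$ with $T$ regular.
\end{theorem}

\begin{proof}
Define $\bar\omega_K$ from $\omega_K$ in the same way as $\bar\omega$ is defined from $\omega$. Exchanges preserve $|T|_y$, so $|T|_y\,\bar\omega(T)=\bar\omega_\emptyset(T)$. For atoms, $\bar\omega_K(a)=\alpha(a)n_K$. Let $T=(T_1,\dots,T_j;T_0)$ be regular. Choosing $F$ means choosing a set of vertices in each $T_i$ and deciding whether to include the root. Therefore (\ref{eq:weights}) gives
\begin{multline*}
\bar\omega_K(T)=\nu(T_1,\dots,T_j)\,\bar\omega(T_1)\cdots\bar\omega(T_{j-1})\\
\times\big(\bar\omega(T_j)\,\bar\omega_{K\Vert(j)}(T_0)-\bar\omega(T_0)\,\bar\omega_{K\Vert(j)}(T_j)\big).
\end{multline*}
The only regular term with $|T|_y=0$ is $x$, and $\bar\omega(x)=1$. By Lemma~\ref{lem:vertex}, the series $\sum\bar\omega(T)\{T\}$ and $\sum\bar\omega_K(T)\{T\}$ satisfy (\ref{eq:system}). The formula now follows from Lemma~\ref{lem:system}, and the uniqueness from Lemma~\ref{lem:independent}.
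\end{proof}

\begin{example}
Choose an order in which terms of lower degree are greater and $x>y$. Write $C=(x;y)$. The regular terms of degree at most 3 and their coefficients are
\[
\begin{array}{c|cccccccc}
T&x&y&C&(x,x;y)&(y,x;y)&(x;C)&(y;C)&\Phi_{1,2}\\ \hline
\bar\omega(T)&1&1&-1/2&-1/3&-1/3&1/12&-1/12&-1/2
\end{array}
\]
Since $\{y,x;y\}=\frac12\langle y;x,y\rangle$, this agrees with \cite[Theorem 3.11]{MPS17}. For instance, two sets $F$ contribute to the coefficient of $(y;C)$, which is
\[
\omega((y;C))-\omega((C;y))=\tfrac12n_{(1,1)}-\tfrac12n_{(1)}^2=-\tfrac1{12}.
\]
In degree 5, the term $(C;(x,x;y))$ has the value $[[x,y],\langle x;x,y\rangle]$ and the coefficient
\[
\tfrac12n_{(1,2)}n_{(1)}-\tfrac12n_{(1,1)}n_{(2)}=-\tfrac1{144}.
\]
For all $r\geq1$ and $s\geq0$, the coefficient of $\{y^{(s)},x^{(r)};y\}$ is
\[
\binom{r+s}{r}\frac{n_{(r+s)}}{s+1}=-\frac{r+s}{(r+s+1)\,r!\,(s+1)!}.
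\]
\end{example}

\section{The Dynkin form}

Here $X$ is an arbitrary set. Let $W:=\bigoplus_{n\geq0}\pp^{\otimes n}$, and write its decomposable elements as \emph{words} $a_1|\cdots|a_n$, with homogeneous letters $a_i$. Let $\pi\colon W\to H$ send a word to the left-normed product of its letters. Lemma~\ref{lem:DSW} computes $\gamma$ on $\pi(W)$, so our task is to lift each monomial to $W$ explicitly.

\subsection{Straightening.}
Shestakov and Umirbaev \cite{ShUm02} used (\ref{eq:p}) to rewrite products as left-normed ones. This process has a closed form, which resembles the product of Oudom and Guin \cite{OuGu08}. For $a_1,\dots,a_m,c_1,\dots,c_n\in\pp$, a set $I\subseteq[m]$ and a non-empty $B\subseteq[n]$ with maximum $i$, put
\[
q(I,B):=\begin{cases}
c_i&\text{if }I=\emptyset\text{ and }B=\{i\},\\
-p(a_I;c_{B\setminus\{i\}};c_i)&\text{otherwise}.
\end{cases}
\]
Define a bilinear product on $W$ by
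\[
(a_1|\cdots|a_m)*(c_1|\cdots|c_n):=\sum \mathbf a_{I_0}\,|\,q(I_1,B_1)\,|\cdots|\,q(I_k,B_k),
\]
where $\mathbf a_{I_0}$ is the subword indexed by $I_0$. The sum is over the partitions of $[n]$ into blocks $B_1,\dots,B_k$, listed with increasing maxima, and over the decompositions $[m]=I_0\sqcup\dots\sqcup I_k$ into possibly empty sets.

Define $*_\Phi$ in the same way, but replace $p(a_I;c_{B\setminus\{i\}};c_i)$ by $\Phi((a_r)_{r\in I};(c_r)_{r\in B})$ whenever $I\neq\emptyset$ and $|B|\geq2$. In the remaining cases this value of $p$ is zero.

\begin{lemma}\label{lem:straight}
For $u,v\in W$ we have $\pi(u*v)=\pi(u)\pi(v)$. If $u$ and $v$ are sums of symmetric tensors, then $u*v=u*_\Phi v$.
\end{lemma}

\begin{proof}
For $n\geq1$, formula (\ref{eq:p}) says that
\[
(a_1\cdots a_m)(c_1\cdots c_n)=\sum_{I\subseteq[m]}\ \sum_{n\in B\subseteq[n]}\big(a_{[m]\setminus I}\,c_{[n]\setminus B}\big)\,q(I,B).
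\]
The first claim follows by induction on $n$, with $(I,B)=(I_k,B_k)$. The two products agree on $u=a^{\otimes m}$ and $v=c^{\otimes n}$ for all $a,c\in\pp$, and such powers span the symmetric tensors.
\end{proof}

\subsection{Symmetrization.}
In order to use $*_\Phi$, we need to make a word symmetric without changing its image under $\pi$. Consider the terms whose leaves are $a_1,\dots,a_n$, each used once. Call such a term $T$ \emph{increasing} if every leaf $a$ has the largest index among the leaves of $T_a$. Set
\begin{align*}
E(a_1,\dots,a_n)&:=\sum_{T\text{ increasing}}\Big(\prod_{\text{leaves }a}n_{J_a}\Big)\langle T\rangle,\\
\Sym(a_1|\cdots|a_n)&:=\sum_{k\geq1}\frac1{k!}\sum_{(I_1,\dots,I_k)}E_{I_1}|\cdots|E_{I_k},
\end{align*}
where $E_I:=E((a_i)_{i\in I})$ and $(I_1,\dots,I_k)$ runs over the ordered partitions of $[n]$. The map $E$ is the analogue of Solomon's Eulerian projection \cite{So68}; for the non-associative descent algebras in which such projections live see \cite{PI18}.

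\begin{lemma}\label{lem:sym}
For any non-empty word $u$, the element $\Sym(u)$ is a sum of symmetric tensors and $\pi(\Sym(u))=\pi(u)$.
\end{lemma}

\begin{proof}
The symmetry is clear. Extend the scalars by commuting variables $t_1,\dots,t_n$ with $t_i^2=0$. Proposition~\ref{prop:tau} is an identity between non-associative power series, so it remains valid. Let $z_0=0$ and $z_k=\sum_{\emptyset\neq I\subseteq[k]}t_IE_I$.

An increasing term whose largest index is $k$ has the form $(U_1;\cdots(U_s;a_k)\cdots)$, where the entries of the $U_i$ are arbitrary increasing terms on disjoint sets of smaller indices. Hence
\[
z_k=z_{k-1}+t_k\sum_Jn_JP_J(z_{k-1};a_k)=z_{k-1}+t_k\,\tau_{z_{k-1}}^{-1}(a_k).
\]
As $t_k^2=0$, this gives $\exp_l(z_k)=\exp_l(z_{k-1})(1+t_ka_k)$. So $\exp_l(z_n)=\sum_It_Ia_I$, and it remains to compare the coefficients of $t_1\cdots t_n$.
\end{proof}

\subsection{A Dynkin-Specht-Wever Lemma for all monomials.}
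For a monomial $w$ of positive degree define $\lambda(w),\lambda_\Phi(w)\in W$ as follows. Both fix the generators, and
\[
\lambda(uv):=\lambda(u)*\lambda(v),\qquad\lambda_\Phi(uv):=\Sym(\lambda_\Phi(u))*_\Phi\Sym(\lambda_\Phi(v)).
\]
Define $\Gamma\colon W\to\pp$ by $\Gamma(1):=0$ and
\[
\Gamma(a_1|\cdots|a_n):=\sum|a_{i_0}|\,\big\langle a_{B_k\setminus\{i_k\}};a_{i_k},\big\langle\cdots\langle a_{B_1\setminus\{i_1\}};a_{i_1},a_{i_0}\rangle\cdots\big\rangle\big\rangle.
\]
The sum is over the partitions of $[n]$ into blocks $B_0,\dots,B_k$ with maxima $i_0<\dots<i_k$ such that $B_0=\{i_0\}$. Note that $\Gamma\lambda(w)$ is written in terms of $\langle\,;\,,\rangle$ and $p$, while $\Gamma\lambda_\Phi(w)$ involves only $\langle\,;\,,\rangle$ and $\Phi$.

\begin{theorem}[Non-associative Dynkin formula]\label{thm:Dynkin}
For every monomial $w$ of positive degree, $\gamma(w)=\Gamma\lambda(w)=\Gamma\lambda_\Phi(w)$. Every primitive series $f=\sum f_ww$ satisfies $f=\sum f_w\,\Gamma\lambda(w)/|w|$. In particular,
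\begin{equation}\label{eq:NADynkin}
\BCH_l(x,y)=\sum_{n\geq1}\sum_{|\theta|=n}\ell_\theta\sum_{r_i+s_i\geq1}
\frac{\Gamma\lambda\big(\theta(x^{r_1}y^{s_1},\dots,x^{r_n}y^{s_n})\big)}{\sum_i(r_i+s_i)\,\prod_ir_i!s_i!},
\end{equation}
where the arguments of $\theta$ are substituted for its $n$ letters from left to right. The same formulas hold with $\lambda_\Phi$ in place of $\lambda$.
\end{theorem}

\begin{proof}
For $n\geq2$, Lemma~\ref{lem:DSW} gives
\[
\gamma(a_1\cdots a_n)=\sum_{n\in B\subsetneq[n]}\big\langle a_{B\setminus\{n\}};a_n,\gamma(a_{[n]\setminus B})\big\rangle,
\]
while $\gamma(a_1)=|a_1|a_1$. By induction, $\gamma\pi=\Gamma$. Lemmas~\ref{lem:straight} and~\ref{lem:sym} show that $\pi\lambda(w)=\pi\lambda_\Phi(w)=w$, which proves the first claim. The second follows because $\gamma$ multiplies a homogeneous primitive element by its degree. To get (\ref{eq:NADynkin}), apply it to $\log_l(1+u)$ with $u=\sum_{r+s\geq1}x^ry^s/(r!s!)$.
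\end{proof}

In an associative algebra $p$ vanishes. Then $\lambda(w)$ is the word underlying $w$, the map $\Gamma$ is the left-normed commutator, and $\sum_{|\theta|=n}\ell_\theta=(-1)^{n-1}/n$. So (\ref{eq:NADynkin}) becomes (\ref{eq:Dynkin}) term by term.

Theorem~\ref{thm:Dynkin} also applies to any base for logarithms $e(x)$, that is, to any group-like series with non-zero linear term. Indeed, the logarithm to the base $e$ of a product of $e(x_1),\dots,e(x_k)$, with any parentheses, is primitive.

\begin{example}
For the monomial $w=(x_1x_2)(x_3x_4)$, which is not left-normed,
\[
\lambda(w)=x_1|x_2|x_3|x_4-x_1|p(x_2;x_3;x_4)-x_2|p(x_1;x_3;x_4)-p(x_1x_2;x_3;x_4).
\]
Hence
\[
\gamma(w)=\Gamma(x_1|x_2|x_3|x_4)-[x_1,p(x_2;x_3;x_4)]-[x_2,p(x_1;x_3;x_4)]-4p(x_1x_2;x_3;x_4).
\]
\end{example}

\section{Coefficients and convergence}

\subsection{The coefficient of a monomial.}
Write $\BCH_l(x,y)=\sum c_ww$. In \cite[Section 5]{MPS17} the number $c_w$ is expressed as a sum over the cuts of $w$. We show that it is a product; this is a counterpart of Goldberg's formula \cite{Go56}. For $i,l\geq1$ let
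\[
\beta_{il}:=\sum_{r=1}^i\frac{b_{l+i-r}}{r!},\qquad\beta'_{il}:=\beta_{il}+\frac{b_{l-1}}{i!}.
\]
Each monomial of positive degree can be written uniquely as a left-normed product $a^iv_1\cdots v_l$, where $a\in\{x,y\}$, $i\geq1$, $l\geq0$, and the $v_k$ are monomials of positive degree with $v_1\neq a$.

\begin{proposition}\label{prop:Goldberg}
We have $c_x=c_y=1$ and $c_{x^i}=c_{y^i}=0$ for $i\geq2$. For $w=a^iv_1\cdots v_l$ as above, with $l\geq1$,
\[
c_w=c_{v_2}\cdots c_{v_l}\cdot\begin{cases}
\beta'_{il}&\text{if }a=x,\ v_1=y,\\
b_{l-1}/(i!j!)&\text{if }a=x,\ v_1=y^j,\ j\geq2,\\
\beta_{il}\,c_{v_1}&\text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
The first claim holds because $\BCH_l(x,0)=x$ and $\BCH_l(0,y)=y$. Now use (\ref{eq:log}) with $g=\exp_l(x)\exp_l(y)$. It expresses $c_w$ as a sum over the initial segments of the left-normed product $w$ that occur in $g-1$.

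The segment $a^r$, with $1\leq r\leq i$, is followed by $l+i-r$ factors. These segments together contribute $\beta_{il}c_{v_1}\cdots c_{v_l}$. The only other possible segment is $x^iy^j$, which occurs when $a=x$ and $v_1=y^j$ with $j\geq1$. It contributes $b_{l-1}c_{v_2}\cdots c_{v_l}/(i!j!)$. Adding the contributions gives the result.
\end{proof}

\subsection{The domain of convergence.}
By a Banach algebra we mean a real or complex unital algebra, not necessarily associative, with a complete norm such that $\|ab\|\leq\|a\|\|b\|$. We sum $\BCH_l(a,b)$ by homogeneous components, so it does not matter which of the formulas above is used. Consider the power series with non-negative coefficients
\begin{multline*}
\Theta(\xi,\eta,u):=\sum_{i,l\geq1}(\xi+\eta+u)^{l-1}\Big(|\beta_{il}|\big(\eta^i(\xi+u)+\xi^iu\big)\\
+|\beta'_{il}|\,\xi^i\eta+\frac{|b_{l-1}|}{i!}\,\xi^i(e^\eta-1-\eta)\Big).
\end{multline*}
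At non-negative arguments it takes values in $[0,\infty]$.

\begin{theorem}\label{thm:conv}
For $\xi,\eta\geq0$ the following are equivalent:
\begin{enumerate}
\item $\BCH_l(a,b)$ converges in every Banach algebra whenever $\|a\|\leq\xi$, $\|b\|\leq\eta$;
\item $\sum_w|c_w|\,\xi^{|w|_x}\eta^{|w|_y}<\infty$;
\item $\Theta(\xi,\eta,u)\leq u$ for some real $u\geq0$.
\end{enumerate}
In this case the convergence is absolute, and the sum $z$ satisfies $\|z-a-b\|\leq u$ and $\exp_l(z)=\exp_l(a)\exp_l(b)$.
\end{theorem}

\begin{proof}
Clearly (2) implies (1), with absolute convergence, and it allows us to evaluate the formal identity defining $\BCH_l$. For the converse we use a universal algebra, as is done in the associative case \cite{La17}. Complete $\mathbb R\{x,y\}$ in the $\ell^1$-norm with respect to the monomials, and take $a=\xi x$, $b=\eta y$. The norms of the partial sums of $\BCH_l(a,b)$ are the partial sums of the series in (2), so (1) implies (2).

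Let $U:=\sum_{|w|\geq2}|c_w|\xi^{|w|_x}\eta^{|w|_y}$, a formal series for the moment. Sum the absolute values in Proposition~\ref{prop:Goldberg} over all $w$. Each of $v_2,\dots,v_l$ contributes a factor $\xi+\eta+U$. If $a=y$, then $v_1$ contributes $\xi+U$. If $a=x$, the three cases for $v_1$ contribute $\eta$, $e^\eta-1-\eta$ and $U$, respectively; for the last one, recall that $c_{y^j}=0$ when $j\geq2$. Therefore
\[
U=\Theta(\xi,\eta,U).
\]
If (2) holds, then (3) holds with $u=U$.

Conversely, assume (3), and let $U_n$ be the part of $U$ of degree at most $n$. Each monomial of $\Theta$ is divisible by $\xi$ or $\eta$, so $U_{n+1}\leq\Theta(\xi,\eta,U_n)$. Since $U_1=0$, induction gives $U_n\leq u$ for all $n$. Thus $U\leq u$, which proves (2) and the estimate for $z$.
\end{proof}

\begin{corollary}
In any Banach algebra, $\BCH_l(a,b)$ converges if $\|a\|+\|b\|\leq0.72$. There is a Banach algebra in which it diverges for some $a,b$ with $\|a\|=\|b\|=0.4$.
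\end{corollary}

\begin{proof}
For $i,l\geq1$ we have $\sum_{r=1}^{l+i}b_{l+i-r}/r!=0$. Hence, in terms of the Bernoulli polynomials,
\[
\beta_{il}=-\sum_{s=0}^{l-1}\frac{b_s}{(l+i-s)!}=\int_0^1\frac{(1-t)^{i-1}}{(i-1)!}\,\frac{B_l-B_l(t)}{l!}\,dt.
\]
So $\beta_{i1}=-1/(i+1)!$ and $\beta_{i2}=i/(2(i+2)!)$. For $l\geq3$, the Fourier series of $B_l(t)$ gives $|\beta_{il}|\leq4\zeta(3)/(i!(2\pi)^l)$.

Put $\chi:=\sum|b_k|2^k=3-\cot1<2.36$ and $\chi_i:=\sum_l|\beta_{il}|2^{l-1}$. Then $\chi_1=(\chi-1)/2<0.68$, and for $i\geq2$
\[
i!\,\chi_i\leq\frac2{i+2}+\frac{2\zeta(3)}{\pi^2(\pi-1)}<0.62.
\]
Thus $G(t):=\sum_i\chi_it^i\leq0.68(e^t-1)$ for $t\geq0$.

Let $\xi+\eta=r=0.72$ and $u=2-r$. We use $|\beta'_{il}|\leq|\beta_{il}|+|b_{l-1}|/i!$. For $(i,l)=(1,1)$ and $(1,2)$ the two sides differ by $1$ and $1/6$, respectively. Therefore
\[
\Theta(\xi,\eta,u)\leq(2-\xi)G(\xi)+(2-\eta)G(\eta)+\chi(e^\xi-1)(e^\eta-1)-\tfrac43\xi\eta.
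\]
Comparing Taylor coefficients gives $(2-t)(e^t-1)\leq2t$ for $t\geq0$, and
\[
(e^\xi-1)(e^\eta-1)\leq\xi\eta\,\frac{e^r-1}{r}\leq1.47\,\xi\eta.
\]
Since $\xi\eta\leq r^2/4$, we obtain
\[
\Theta(\xi,\eta,u)\leq1.36\,r+\frac{r^2}{4}\Big(2.36\cdot1.47-\frac43\Big)<1.26<u.
\]
This proves the first claim.

For $\xi=\eta=0.4$ put $f=0.8+u$. Keeping only summands with $i,l\leq3$, we find
\begin{align*}
\Theta(0.4,0.4,u)&\geq(0.229+0.04f)(0.4+2u)+0.4\,(0.26+0.2f+0.04f^2)\\
&\qquad+0.045\,(1+f/2+f^2/12)\\
&\geq0.34+0.67u+0.09u^2.
\end{align*}
The last expression exceeds $u$ for every $u\geq0$, since $0.33^2<4\cdot0.34\cdot0.09$. So condition (3) of Theorem~\ref{thm:conv} fails, and the series diverges for $a=0.4x$, $b=0.4y$ in the $\ell^1$-algebra above.
\end{proof}

\end{document}
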